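\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Degrees of weights and extremal weight modules]
{Degrees of weights and socle filtrations of tensor products of
extremal weight modules of type $A_{+\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

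\begin{abstract}
We give a short proof of the theorem of Kwon and Lee which determines the socle
filtration of a tensor product of two extremal weight modules over
$U_q(\gl_{>0})$. We filter a module by the $\ell^1$-norm of its weights, and show
by induction on the number of factors that this is the socle filtration of any
tensor product of copies of the natural module and its dual. The induction step
consists of taking the leading coefficient of a highest weight vector. Apart from
the definition of an extremal weight module, the proof uses only standard facts
on finite-dimensional $U_q(\gl_n)$-modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Extremal weight modules}
Kashiwara \cite{Kas} attached to each integral weight $\la$ of a quantized
enveloping algebra an integrable module $V(\la)$, the universal module generated
by an extremal vector of weight $\la$. For $U_q(\gl_{>0})$, whose Dynkin diagram
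is $A_{+\infty}$, the Weyl group orbits of finitely supported weights are indexed
by pairs $(\mu,\nu)$ in the set $\cP$ of partitions, and the corresponding
modules $V_{\mu,\nu}$ are simple. Their tensor products need not be semisimple.
For instance, the trivial module is a quotient of
$V_{(1),\emptyset}\ot V_{\emptyset,(1)}$ but not a submodule.

\subsection{The theorem of Kwon and Lee}
Write $\cC$ for the category of weight modules of finite length whose composition
factors are among the $V_{\mu,\nu}$. The main result of \cite{KL} says that $\cC$
is closed under tensor product, and that for $d\ge 0$
\begin{equation}\label{eq:main}
\frac{\soc^{d+1}(V_{\alpha,\beta}\ot V_{\gamma,\delta})}
     {\soc^{d}(V_{\alpha,\beta}\ot V_{\gamma,\delta})}
\cong
\bigoplus_{\substack{|\phi|=|\alpha|+|\gamma|-d\\ |\psi|=|\beta|+|\delta|-d}}
V_{\phi,\psi}^{\oplus c^{(\phi,\psi)}_{(\alpha,\beta),(\gamma,\delta)}}.
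\end{equation}
Here $\soc^0X=0$ and $\soc^{d+1}X/\soc^dX=\soc(X/\soc^dX)$. The multiplicity is
the following sum of products of Littlewood--Richardson coefficients (see
Remark~\ref{rem:comparison} on the indices):
\begin{equation}\label{eq:c}
c^{(\phi,\psi)}_{(\alpha,\beta),(\gamma,\delta)}
=\sum_{\sigma,\tau,\bar\alpha,\bar\beta,\bar\gamma,\bar\delta\in\cP}
c^{\alpha}_{\sigma\bar\alpha}\,c^{\delta}_{\sigma\bar\delta}\;
c^{\beta}_{\tau\bar\beta}\,c^{\gamma}_{\tau\bar\gamma}\;
c^{\phi}_{\bar\alpha\bar\gamma}\,c^{\psi}_{\bar\beta\bar\delta}.
\end{equation}
Kwon and Lee realize $V_{\mu,\emptyset}\ot V_{\emptyset,\nu}$ as a multiplicity
space in a Fock space of infinite level over a parabolic $q$-boson algebra. They
identify its socle filtration by constructing saturated crystal valuations, which
requires a long series of $q$-adic estimates.

In this paper we prove the same result (Theorem~\ref{thm:main}) without Fock
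spaces, crystal bases, canonical bases or $R$-matrices, and without using any
statement from \cite{KL}. We do not reprove the duality on the Fock space or the
existence of saturated crystal valuations, which have their own interest.

The closest earlier work is that of Penkov and Styrkas
\cite[Theorems 2.2 and 2.3]{PSt}, who treated the analogue of
$V_{\mu,\emptyset}\ot V_{\emptyset,\nu}$ at $q=1$. We take from them the plan of
working inside mixed tensor powers and reading off multiplicities in large finite
rank. They filter a mixed tensor power by kernels of iterated contractions, and
their proof relies on Weyl's decomposition of tensors and on a computation with
explicit projections. Neither is needed here. The number $|\mu|+|\nu|$ and the
branching rule are familiar tools in the theory at $q=1$ \cite{PSe,DPS}, and the
composition factors in our Pieri rule (Lemma~\ref{lem:Pieri}) are known there in
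much greater generality \cite{PZ}.

\subsection{Filtration by degree and leading coefficients}
Define the \emph{degree} of a weight $\sum_i\la_i\e_i$ to be $\sum_i|\la_i|$. Let
$F^kX$ be the submodule of $X$ generated by its weight vectors of degree at least
$k$. The branching rule shows that the layers of this filtration are semisimple
(Lemma~\ref{lem:top}). The real content of \eqref{eq:main} is that a composition
factor of small degree cannot occur too early in the socle filtration.

We deduce this from a single observation (Lemma~\ref{lem:key}). Let $E$ be the
natural module or its dual, and let $Y$ be any integrable module with finitely
supported weights.
\begin{quote}
\emph{If $Y\ot E$ contains an extremal weight module of degree $k$, then $Y$
contains one of degree $k-1$.}
\end{quote}
It is classical that the leading coefficient of a highest weight vector in a
tensor product is again a highest weight vector. The point is that the leading
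coefficients obtained in the various ranks $n$ fit together. Since $Y$ is
arbitrary, the observation applies to all the quotients $X/F^kX$, and so it
controls every layer in an induction on the number of tensor factors. We have not
seen this argument in the literature.

\subsection{The organization}
Section~\ref{sec:prelim} lists the facts in finite rank that we use, and describes
$V_{\mu,\nu}$ as a union of finite-dimensional modules. In
Section~\ref{sec:degree} we find the socle filtration of a mixed tensor power. In
Section~\ref{sec:tensor} we count composition factors and prove \eqref{eq:main}.

\section{Preliminary}\label{sec:prelim}

\subsection{Quantized enveloping algebras}
Let $\Bbbk=\Q(q)$. Let $U=U_q(\gl_{>0})$ have the usual generators
$e_i,f_i,q^{\pm\e_i}$ $(i\ge1)$, and put $t_i=q^{\e_i}q^{-\e_{i+1}}$. Tensor
products are formed with
\[
\Delta(q^{\e_i})=q^{\e_i}\ot q^{\e_i},\qquad
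\Delta(e_i)=1\ot e_i+e_i\ot t_i^{-1},\qquad
\Delta(f_i)=f_i\ot1+t_i\ot f_i.
\]
A vector has weight $\la=\sum_i\la_i\e_i\in P=\bigoplus_{i\ge1}\Z\e_i$ if each
$q^{\e_i}$ multiplies it by $q^{\la_i}$. Its degree is $\sum_i|\la_i|$. By a
\emph{module} we mean a $U$-module which is the sum of its weight spaces with
weights in $P$, and on which each $e_i$ and $f_i$ is locally nilpotent.

Let $U_n=U_q(\gl_n)$ be the subalgebra generated by $e_i,f_i$ $(i<n)$ and
$q^{\pm\e_i}$ $(i\le n)$. Then $U=\bigcup_nU_n$, and the Weyl group is the union
$\Sym$ of the symmetric groups $\Sym_n$.

\subsection{Representations in finite rank}
For $\mu,\nu\in\cP$ and $n\ge\ell(\mu)+\ell(\nu)$, let $L^n_{\mu,\nu}$ be the
simple $U_n$-module with highest weight
\[
\e^n_{\mu,\nu}=\sum_{i=1}^{\ell(\mu)}\mu_i\e_i-\sum_{j=1}^{\ell(\nu)}\nu_j\e_{n+1-j}.
\]
Its lowest weight is $-\e^n_{\nu,\mu}$, and its endomorphisms are scalars. Every
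integrable $U_n$-module with integral weights is a direct sum of such modules, and
a highest or lowest weight vector in it generates a simple submodule. The
character of $L^n_{\mu,\nu}$ is that of the simple $GL_n$-module with the same
highest weight. See \cite[Chapter 5]{Ja} and \cite[Chapters 6 and 33]{Lu}. The
following classical facts therefore hold for $U_n$.

\begin{itemize}
\item[(A)] The weights of $L^n_{\mu,\nu}$ lie in the convex hull of
$\Sym_n\e^n_{\mu,\nu}$, and hence have degree at most $|\mu|+|\nu|$. The weights
in $\Sym_n\e^n_{\mu,\nu}$ have multiplicity one.

\item[(B)] (Branching rule \cite[Theorem 8.1.1]{GW}.) $L^n_{\mu,\nu}$ occurs in
$L^{n+1}_{\phi,\psi}$ at most once, and only if $\mu\subset\phi$ and
$\nu\subset\psi$.

\item[(C)] (Pieri rule.) Let $\mu^+$ and $\mu^-$ run over the partitions obtained
from $\mu$ by adding and by removing one box, respectively. For
$n>\ell(\mu)+\ell(\nu)$,
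\begin{align*}
L^n_{\mu,\nu}\ot L^n_{(1),\emptyset}
&\cong\bigoplus_{\mu^+}L^n_{\mu^+,\nu}\oplus\bigoplus_{\nu^-}L^n_{\mu,\nu^-},\\
L^n_{\mu,\nu}\ot L^n_{\emptyset,(1)}
&\cong\bigoplus_{\nu^+}L^n_{\mu,\nu^+}\oplus\bigoplus_{\mu^-}L^n_{\mu^-,\nu}.
\end{align*}

\item[(D)] (Stable tensor product rule \cite[Theorem 2.4]{Ko},
\cite[\S2.1.1]{HTW}.) For fixed partitions and $n\gg0$, the multiplicity of
$L^n_{\phi,\psi}$ in $L^n_{\alpha,\beta}\ot L^n_{\gamma,\delta}$ is the number
\eqref{eq:c}.
\end{itemize}
Fact (D) is an identity of $GL_n$-characters. As in \cite{KL}, it enters only at
the last step, to evaluate the multiplicities.

\subsection{Extremal weight modules $V_{\mu,\nu}$}
A non-zero vector $u$ of weight $\la$ in a module is \emph{extremal} if there are
vectors $u_\pi$ $(\pi\in\Sym)$ with $u_1=u$ such that, for all $i$ and $\pi$ and
with $a=(\pi\la)_i-(\pi\la)_{i+1}$,
\[
e_iu_\pi=0,\ \ f_i^{(a)}u_\pi=u_{s_i\pi}\ \text{ if }a\ge0,\qquad
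f_iu_\pi=0,\ \ e_i^{(-a)}u_\pi=u_{s_i\pi}\ \text{ if }a\le0.
\]
The $u_\pi$ are determined by $u$, so $u$ is extremal if and only if it is
extremal for $U_n$ for all large $n$. In $L^n_{\mu,\nu}$, every non-zero vector
with weight in $\Sym_n\e^n_{\mu,\nu}$ is extremal for $U_n$.

The module $V(\la)$ is the universal module generated by an extremal vector of
weight $\la$. It is non-zero, and up to isomorphism it depends only on $\Sym\la$
\cite[\S8.2]{Kas}. We write it as $V_{\mu,\nu}$ when the positive coordinates of
$\la$ are the parts of $\mu$, and those of $-\la$ are the parts of $\nu$.

\begin{lem}\label{lem:union}
A module $S$ is isomorphic to $V_{\mu,\nu}$ if and only if it is the union of an
increasing sequence of $U_n$-submodules $S^n\cong L^n_{\mu,\nu}$ $(n\gg0)$. In
particular, $V_{\mu,\nu}$ is simple.
\end{lem}

\begin{proof}
Let $u$ be the extremal generator of $V(\la)=V_{\mu,\nu}$. For $n\gg0$ there is
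$\pi\in\Sym_n$ with $\pi\la=\e^n_{\mu,\nu}$. Then $u_\pi$ is a highest weight
vector for $U_n$, so $U_nu=U_nu_\pi\cong L^n_{\mu,\nu}$. Thus $V_{\mu,\nu}$ is a
union as stated, and any such union is simple.

Conversely, let $S=\bigcup_nS^n$, and let $u^n$ be a highest weight vector of
$S^n$. For every $m\ge n$, the element $q^{\e_1}\cdots q^{\e_m}$ acts on $S^m$ by
$q^{|\mu|-|\nu|}$. Hence $q^{\e_m}$ fixes $S^n$ pointwise for $m>n$, and $u^n$ has
weight $\e^n_{\mu,\nu}\in P$. This weight lies in $\Sym_m\e^m_{\mu,\nu}$ for all
$m\ge n$, so $u^n$ is extremal. We obtain a non-zero map $V_{\mu,\nu}\to S$
between simple modules.
\end{proof}

We keep the notation $S^n$ and $u^n$ for any $S\cong V_{\mu,\nu}$. If
$0\ne x\in S$, then $S^n=U_nx$ for $n\gg0$. In particular, $S$ determines
$(\mu,\nu)$. By (A), the largest degree of a weight of $S$ is $|\mu|+|\nu|$, and
we call this number the \emph{degree} of $S$. We also have
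\begin{equation}\label{eq:shift}
u^n\in\Bbbk\,f_n^{\nu_1}f_{n-1}^{\nu_2}\cdots f_{n+1-l}^{\nu_l}\,u^{n+1}
\qquad(l=\ell(\nu)).
\end{equation}
Indeed, each power of $f_i$ on the right acts on an extremal vector as a simple
reflection, up to a non-zero scalar, and moves one negative coordinate one step to
the left. The result is a non-zero vector of weight $\e^n_{\mu,\nu}$ in $S^{n+1}$,
and this weight has multiplicity one. In the same way, \eqref{eq:shift} holds for
lowest weight vectors, with $e_i$ and $\mu$ in place of $f_i$ and $\nu$.

\section{Filtration by degree}\label{sec:degree}

\subsection{Weight vectors of maximal degree}
For a module $X$ and $k\in\Z$, let $F^kX$ be the submodule generated by the weight
vectors of degree at least $k$. The quotient $X/F^kX$ has no weight of degree
$\ge k$, and a surjection $X\to Y$ maps $F^kX$ onto $F^kY$.

\begin{lem}\label{lem:top}
Let $X$ be a module with no weight of degree greater than $k$.
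\begin{enumerate}
\item If $L\cong L^n_{\mu,\nu}$ is a $U_n$-submodule of $X$ with $|\mu|+|\nu|=k$,
then $UL\cong V_{\mu,\nu}$.
\item $F^kX$ is a direct sum of extremal weight modules of degree $k$.
\end{enumerate}
\end{lem}

\begin{proof}
By hypothesis, if $L^m_{\phi,\psi}$ occurs in $X$ for some $m$, then
$|\phi|+|\psi|\le k$.

(1) Decompose $U_{n+1}L$ into simple $U_{n+1}$-modules. Since $L$ projects
non-trivially to each summand, (B) and the bound above force each summand to be
$L^{n+1}_{\mu,\nu}$. So we may write $U_{n+1}L=L^{n+1}_{\mu,\nu}\ot H$ for a
vector space $H$. The multiplicity in (B) is at most one, so
$L\subset L^{n+1}_{\mu,\nu}\ot h$ for a single $h\in H$. Hence
$U_{n+1}L\cong L^{n+1}_{\mu,\nu}$. Now repeat the argument and apply
Lemma~\ref{lem:union}.

(2) Let $x$ be a vector of weight $\la$ and degree $k$, and choose $n$ with
$\la_i=0$ for $i>n$. Each simple summand $L^n_{\mu,\nu}$ of $U_nx$ has $\la$ as a
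weight, so $|\mu|+|\nu|=k$ by (A) and the bound above. By (1), $Ux$ is a sum of
extremal weight modules of degree $k$, and these are simple.
\end{proof}

Taking $k$ to be the largest degree of a weight in (2), we see that \emph{a simple
module whose weights have bounded degree is an extremal weight module}.

\subsection{Tensoring with the natural module and its dual}\label{subsec:key}
Let $V=V_{(1),\emptyset}$ and $W=V_{\emptyset,(1)}$. They have bases
$\{v_j\}_{j\ge1}$ and $\{w_j\}_{j\ge1}$ with $\wt v_j=\e_j$, $\wt w_j=-\e_j$, and
\[
f_iv_i=v_{i+1},\qquad e_iv_{i+1}=v_i,\qquad
e_iw_i=w_{i+1},\qquad f_iw_{i+1}=w_i.
\]
All other values of $e_i$ and $f_i$ on basis vectors are zero. From now on $E$
stands for either $V$ or $W$, and $E^n$ is the span of its first $n$ basis
vectors.

\begin{lem}\label{lem:sandwich}
For any module $X$ and $k\in\Z$, we have
\[
F^{k+1}(X\ot E)\subset(F^kX)\ot E\subset F^{k-1}(X\ot E).
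\]
\end{lem}

\begin{proof}
Adding a weight of $E$ changes the degree by $\pm1$. Thus $(X/F^kX)\ot E$ has no
weight of degree $\ge k+1$, which gives the first inclusion. For the same reason,
\[
X'=\{\,x\in X\mid x\ot E\subset F^{k-1}(X\ot E)\,\}
\]
contains all weight vectors of degree $\ge k$. The space $X'$ is stable under the
$q^{\pm\e_i}$, and the identities
\[
e_ix\ot t_i^{-1}b=e_i(x\ot b)-x\ot e_ib,\qquad
f_ix\ot b=f_i(x\ot b)-t_ix\ot f_ib\qquad(b\in E)
\]
show that it is a submodule. Hence $F^kX\subset X'$.
\end{proof}

The next lemma is the main step of the proof.

\begin{lem}\label{lem:key}
Let $Y$ be a module. If $Y\ot E$ contains an extremal weight module of degree $k$,
then $Y$ contains an extremal weight module of degree $k-1$.
\end{lem}

\begin{proof}
Let $S\cong V_{\mu,\nu}$ be the given submodule, and suppose first that $E=V$. Let
$r\ge1$ be the least integer such that $Z=S\cap(Y\ot V^r)$ is non-zero. Define the
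leading coefficient map
\[
\lc:Z\longrightarrow Y,\qquad y_1\ot v_1+\dots+y_r\ot v_r\longmapsto y_r.
\]
It is injective by the choice of $r$. We have $e_iV^r\subset V^{r-1}$ for all $i$,
and $f_iV^r=0$ for $i>r$. Hence $Z$ is stable under these operators, and for
$z\in Z$
\begin{equation}\label{eq:lc}
\lc(e_iz)=q^{\delta_{i+1,r}-\delta_{i,r}}\,e_i\lc(z)\quad(i\ge1),\qquad
\lc(f_iz)=f_i\lc(z)\quad(i>r).
\end{equation}

Let $n$ be so large that $Z\cap S^n\ne0$ and $n>r+\ell(\nu)$. The space
$Z\cap S^n$ is stable under $e_1,\dots,e_{n-1}$, so it contains the highest weight
vector $u^n$. By \eqref{eq:lc}, the non-zero vector $y^n=\lc(u^n)$ is a highest
weight vector for $U_n$. Its weight $\e^n_{\mu,\nu}-\e_r$ is therefore dominant
for $U_n$, which means that $\mu_r>\mu_{r+1}$. So removing a box from row $r$ of
$\mu$ gives a partition $\mu^-$, independent of $n$, and
\[
U_ny^n\cong L^n_{\mu^-,\nu}.
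\]
Every $f_i$ in \eqref{eq:shift} satisfies $r<i\le n$. Applying $\lc$ to
\eqref{eq:shift} and using \eqref{eq:lc}, we get $y^n\in U_{n+1}y^{n+1}$. Thus the
spaces $U_ny^n$ increase with $n$. Their union is a submodule of $Y$, and it is
isomorphic to $V_{\mu^-,\nu}$ by Lemma~\ref{lem:union}.

For $E=W$, define $r$, $Z$ and $\lc$ using the $w_j$. Now $\lc$ commutes with all
$f_i$, and with $e_i$ for $i>r$. The same argument, applied to the lowest weight
vectors of the $S^n$, gives a submodule of $Y$ isomorphic to some $V_{\mu,\nu^-}$.
\end{proof}

\subsection{Socle filtration of mixed tensor powers}\label{subsec:mixed}
A \emph{mixed tensor power} is a module $T=E_1\ot\dots\ot E_D$, where each $E_j$
is $V$ or $W$, in any order.

\begin{prop}\label{prop:socle}
For $d\ge0$, we have $\soc^{d+1}T=F^{D-2d}T$, and $\soc^{d+1}T/\soc^dT$ is a
direct sum of extremal weight modules of degree $D-2d$.
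\end{prop}

\begin{proof}
Put $k=D-2d$. The degrees of the weights of $T$ lie in $\{D,D-2,\dots\}$. So
$F^{D+2}T=0$, and $T/F^{k+2}T$ has no weight of degree greater than $k$. By
Lemma~\ref{lem:top}(2), $F^kT/F^{k+2}T$ is a direct sum of extremal weight modules
of degree $k$. It contains every simple submodule of $T/F^{k+2}T$ of degree $k$,
since such a submodule is generated by a vector of degree $k$. It therefore
suffices to prove that
\begin{equation}\label{eq:claim}
\text{every simple submodule $S$ of $T/F^{k+2}T$ has degree $k$.}
\end{equation}
Note that $S$ is an extremal weight module, as its weights have bounded degree.

We prove \eqref{eq:claim} for all $d$ by induction on $D$. The case $D=0$ is
clear. Let $T=T'\ot E$ and $A=F^{k+1}T'$. By Lemma~\ref{lem:sandwich},
\[
F^{k+2}T\subset A\ot E\subset F^kT.
\]
If $S$ lies in $(A\ot E)/F^{k+2}T$, then it lies in $F^kT/F^{k+2}T$ and has degree
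$k$. Otherwise $S$ embeds in $T/(A\ot E)=(T'/A)\ot E$. By Lemma~\ref{lem:key},
$T'/F^{k+1}T'$ then has a simple submodule of degree $\deg S-1$. This degree is
$k-1$ by the induction hypothesis.
\end{proof}

\section{Tensor product of extremal weight modules}\label{sec:tensor}

\subsection{Composition factors}\label{subsec:factors}
It remains to count composition factors. For $X\in\cC$ and $n\gg0$, put
\[
\rho_n(X)=\sum_{\mu,\nu\in\cP}[X:V_{\mu,\nu}]\,[L^n_{\mu,\nu}]
\]
in the Grothendieck ring of finite-dimensional $U_n$-modules. We order this ring
by comparing the coefficients of the simple modules.

\begin{lem}\label{lem:bound}
Let $X$ be a module whose weights have bounded degree. Suppose that $X$ is the
union of an increasing sequence of $U_n$-submodules $X^n$ $(n\gg0)$ whose lengths
are bounded. Then $X\in\cC$, and $\rho_n(X)\le[X^n]$ for $n\gg0$.
\end{lem}

\begin{proof}
A finite strictly increasing chain of submodules of $X$ stays strictly increasing
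when intersected with $X^n$ for $n\gg0$. So $X$ has finite length. Its composition
factors have weights of bounded degree, and hence $X\in\cC$.

Let $S=X'/X''$ be a factor in a composition series, and pick
$x\in X'\setminus X''$. For $n\gg0$, the vector $x$ lies in $X^n$ and its image
generates $S^n$ over $U_n$. Then $(X'\cap X^n)/(X''\cap X^n)$ contains $S^n$.
Summing over the series gives the inequality.
\end{proof}

\begin{lem}\label{lem:Pieri}
The modules $V_{\mu,\nu}\ot V$ and $V_{\mu,\nu}\ot W$ belong to $\cC$. In the
Grothendieck group $K(\cC)$,
\begin{align*}
[V_{\mu,\nu}\ot V]&=\sum_{\mu^+}[V_{\mu^+,\nu}]+\sum_{\nu^-}[V_{\mu,\nu^-}],\\
[V_{\mu,\nu}\ot W]&=\sum_{\nu^+}[V_{\mu,\nu^+}]+\sum_{\mu^-}[V_{\mu^-,\nu}].
\end{align*}
Moreover, each $V_{\mu^+,\nu}$ embeds in $V_{\mu,\nu}\ot V$, and each
$V_{\mu,\nu^+}$ embeds in $V_{\mu,\nu}\ot W$.
\end{lem}

\begin{proof}
Put $S=V_{\mu,\nu}$. By (C), Lemma~\ref{lem:bound} applies to
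$S\ot E=\bigcup_nS^n\ot E^n$. It shows that $S\ot E\in\cC$ and that only the
listed factors can occur, each at most once. Since $S\ot E$ has no weight of
degree greater than $|\mu|+|\nu|+1$, the embeddings follow from (C) and
Lemma~\ref{lem:top}(1).

We obtain the remaining factors by the usual transposition (compare
\cite[\S4]{FPS}). Consider the non-degenerate pairings
\[
W\ot V\to\Bbbk,\ \ w_i\ot v_j\mapsto\delta_{ij}(-q)^{-i},\qquad
V\ot W\to\Bbbk,\ \ v_i\ot w_j\mapsto\delta_{ij}(-q)^{i}.
\]
They are $U$-linear, because the vectors of weight zero in the images of $e_i$ and
$f_i$ are multiples of $w_i\ot v_i+q\,w_{i+1}\ot v_{i+1}$ and of
$q\,v_i\ot w_i+v_{i+1}\ot w_{i+1}$, respectively. We already have an embedding
$V_{\mu,\nu}\subset V_{\mu,\nu^-}\ot W$. By non-degeneracy, the composite
\[
V_{\mu,\nu}\ot V\subset V_{\mu,\nu^-}\ot W\ot V\longrightarrow V_{\mu,\nu^-}
\]
is non-zero. Likewise $V_{\mu^-,\nu}$ is a quotient of $V_{\mu,\nu}\ot W$.
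\end{proof}

\begin{prop}\label{prop:factors}
Let $X=S_1\ot\dots\ot S_m$, where the $S_j$ are extremal weight modules. Then $X$
embeds in a mixed tensor power with $\sum_j\deg S_j$ factors. Moreover,
$X\in\cC$ and
\[
\rho_n(X)=[S_1^n\ot\dots\ot S_m^n]\qquad(n\gg0).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:Pieri}, adding one box at a time embeds $V_{\mu,\nu}$ in
$V^{\ot|\mu|}\ot W^{\ot|\nu|}$. Tensoring these embeddings gives
$X\subset T=E_1\ot\dots\ot E_D$ with $D=\sum_j\deg S_j$. Put
$X^n=S_1^n\ot\dots\ot S_m^n$ and $T^n=E_1^n\ot\dots\ot E_D^n$. For $n\gg0$ we have
$X^n\subset X\cap T^n$, because each $S_j^n$ is generated over $U_n$ by a vector
independent of $n$.

If $Y$ is a simple object of $\cC$, then Lemma~\ref{lem:Pieri} and (C) give
$Y\ot E\in\cC$ and $\rho_n(Y\ot E)=\rho_n(Y)[E^n]$ for $n\gg0$. By exactness of
the tensor product, the same holds for all $Y\in\cC$. Hence $T\in\cC$ and
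$\rho_n(T)=[T^n]$ for $n\gg0$. In particular, the $T^n$ have bounded length.

Now apply Lemma~\ref{lem:bound} to $X=\bigcup_nX^n$ and to
$T/X=\bigcup_nT^n/(X\cap T^n)$. For $n\gg0$ we get
\[
[T^n]=\rho_n(X)+\rho_n(T/X)\le[X^n]+[T^n/(X\cap T^n)]\le[T^n].
\]
So the inequality $\rho_n(X)\le[X^n]$ is an equality.
\end{proof}

\subsection{Socle filtration}

\begin{thm}[{\cite[Proposition 4.9 and Theorem 8.31]{KL}}]\label{thm:main}
The category $\cC$ is closed under tensor product, and \eqref{eq:main} holds for
all $\alpha,\beta,\gamma,\delta\in\cP$ and $d\ge0$.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:factors} and the exactness
of the tensor product.

Let $X=V_{\alpha,\beta}\ot V_{\gamma,\delta}$, $M=|\alpha|+|\gamma|$ and
$N=|\beta|+|\delta|$. By Proposition~\ref{prop:factors}, $X$ is a submodule of a
mixed tensor power $T$ with $M+N$ factors. As for any submodule,
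$\soc^dX=X\cap\soc^dT$, so $\soc^{d+1}X/\soc^dX$ embeds in $\soc^{d+1}T/\soc^dT$.
By Proposition~\ref{prop:socle}, each of its summands $V_{\phi,\psi}$ satisfies
$|\phi|+|\psi|=M+N-2d$. We also have $|\phi|-|\psi|=M-N$, since the coordinates of
every weight of $X$ add up to $M-N$. Thus $|\phi|=M-d$ and $|\psi|=N-d$.

It follows that all composition factors of $X$ isomorphic to a given
$V_{\phi,\psi}$ lie in this one layer. Their number is \eqref{eq:c}, by
Proposition~\ref{prop:factors} and (D).
\end{proof}

\begin{cor}[{\cite[Theorem 8.25 and Remark 8.26]{KL}}]\label{cor:hilo}
Let $X$ be $V_{\mu,\emptyset}\ot V_{\emptyset,\nu}$ or
$V_{\emptyset,\nu}\ot V_{\mu,\emptyset}$. For $d\ge0$,
\[
\soc^{d+1}X/\soc^dX\cong
\bigoplus_{|\mu|-|\zeta|=|\nu|-|\eta|=d}
V_{\zeta,\eta}^{\oplus n^{\mu,\nu}_{\zeta,\eta}},\qquad
n^{\mu,\nu}_{\zeta,\eta}=\sum_{\sigma\in\cP}c^\mu_{\sigma\zeta}c^\nu_{\sigma\eta}.
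\]
In particular, $X$ has simple socle $V_{\mu,\nu}$ and is indecomposable. Its Loewy
length is $|\mu\cap\nu|+1$, where $\mu\cap\nu$ is the intersection of the Young
diagrams.
\end{cor}

\begin{proof}
Put $\beta=\gamma=\emptyset$ or $\alpha=\delta=\emptyset$ in \eqref{eq:c}. The
layer indexed by $d$ is non-zero exactly when some partition $\sigma$ of $d$ is
contained in both $\mu$ and $\nu$.
\end{proof}

\begin{cor}[{\cite[Propositions 4.9 and 8.30]{KL}}]
The ring $K(\cC)$ is commutative, and the classes
$[V_{\zeta,\emptyset}\ot V_{\emptyset,\eta}]$ form a $\Z$-basis of it. With
$\sigma'$ the conjugate of $\sigma$, we have
\[
[V_{\mu,\nu}]=\sum_{\sigma,\zeta,\eta\in\cP}(-1)^{|\sigma|}
c^\mu_{\sigma\zeta}c^\nu_{\sigma'\eta}\,[V_{\zeta,\emptyset}\ot V_{\emptyset,\eta}].
\]
\end{cor}

\begin{proof}
The numbers \eqref{eq:c} are symmetric in $(\alpha,\beta)$ and $(\gamma,\delta)$.
The unitriangular matrix $(n^{\mu,\nu}_{\zeta,\eta})$ describes multiplication by
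$\sum_\sigma s_\sigma(x)s_\sigma(y)$ on the products of Schur functions
$s_\zeta(x)s_\eta(y)$. By the Cauchy identities \cite[I.4]{Mac}, the inverse of
this series is $\sum_\sigma(-1)^{|\sigma|}s_\sigma(x)s_{\sigma'}(y)$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:main} applies to any number of factors. The layer
indexed by $d$ of $S_1\ot\dots\ot S_m$ consists of its composition factors of
degree $\sum_j\deg S_j-2d$, and their multiplicities are those for $GL_n$ with
$n\gg0$.
\end{rem}

\begin{rem}\label{rem:comparison}
Our statements differ from the printed ones in \cite{KL} in three respects.
\begin{enumerate}
\item In \cite[Theorem 8.25]{KL}, the parameter is $p=-q^{-1}$ and the
comultiplication is the opposite of ours. The first change renames the
indeterminate, and the second exchanges the two factors. Neither affects the
result. The same is true for the upper comultiplication, since rescaling $x\ot y$
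by $q^{(\wt x,\wt y)}$, where $(\e_i,\e_j)=\delta_{ij}$, identifies our tensor
product with the upper one.

\item The formula displayed in \cite[Theorem 8.31]{KL} has $\gamma$ and $\delta$
interchanged relative to \eqref{eq:c}. This is a misprint for the rule (D) invoked
in its proof. Read literally, it would give $V\ot V$ a zero socle.

\item The Loewy length is given in \cite[Theorem 8.25]{KL} as
$\min\{|\mu|,|\nu|\}+1$. The formula for the layers, which is the same there as
here, shows that this is only an upper bound. For $\mu=(2)$ and $\nu=(1,1)$ there
are two non-zero layers.
\end{enumerate}
\end{rem}

\section*{List of Notations}
\noindent
\begin{tabular}{ll}
$U$, $U_n$ &: $U_q(\gl_{>0})$ and its subalgebra $U_q(\gl_n)$ (Section \ref{sec:prelim})\\
$L^n_{\mu,\nu}$ &: the simple $U_n$-module of highest weight $\e^n_{\mu,\nu}$ (Section \ref{sec:prelim})\\
$\mu^+$, $\mu^-$ &: $\mu$ with one box added or removed (Section \ref{sec:prelim})\\
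$S^n$, $u^n$ &: the rank $n$ part of $S\cong V_{\mu,\nu}$ and its highest weight vector (Lemma \ref{lem:union})\\
$F^kX$ &: the submodule generated in degrees $\ge k$ (Section \ref{sec:degree})\\
$V$, $W$, $E$ &: the natural module, its dual, and either one (Section \ref{subsec:key})\\
$T$ &: a mixed tensor power (Section \ref{subsec:mixed})\\
$\rho_n(X)$ &: the composition factors of $X$, read in rank $n$ (Section \ref{subsec:factors})
\end{tabular}

\end{document}
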